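\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\I}{\mathbb I}
\newcommand{\CG}{\mathcal G}
\newcommand{\CE}{\mathcal E}
\newcommand{\CK}{\mathcal K}
\newcommand{\M}{\mathfrak M}
\newcommand{\Cp}{C_{4,g^*}}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Biharmonic equations with measures]{Biharmonic equations with absorption and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove fourth order versions of the existence theorems of Brezis--Strauss and Baras--Pierre. For a class of nonlinearities containing every superlinear power, the equation $\Delta^2u+g(u)=\mu$ with Navier boundary conditions is solvable for all $\mu\in L^1$. A finite signed measure is admissible if and only if it does not charge the null sets of an Orlicz capacity, which for $g(u)=|u|^{q-1}u$ are those of the Bessel capacity $C_{4,q'}$. The same capacity characterizes removable sets. In contrast with the second order case, solutions with $L^1$ data need not be unique.
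\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the problem
\begin{equation}\label{bvp}
\begin{aligned}
\Delta^2u+g(u)&=\mu\quad&&\text{in }\Omega,\\
u=\Delta u&=0&&\text{on }\partial\Omega.
\end{aligned}
\end{equation}
Here $\Omega\subset\R^N$, $N\ge5$, is a bounded $C^2$ domain, $\mu$ lies in the space $\M(\Omega)$ of finite signed Borel measures, and $g$ is odd and increasing. The model case is $g_q(t)=|t|^{q-1}t$, $q>1$.

Let $\G$ be the Green operator of $-\Delta$ in $\Omega$. A \emph{solution} of \eqref{bvp} is a function $u\in L^1(\Omega)$ with $g(u)\in L^1(\Omega)$ and
$$u=\G^2(\mu-g(u)).$$
If $\mu$ is a Radon measure in an open set $D$, a solution of
\begin{equation}\label{eq}
\Delta^2u+g(u)=\mu\quad\text{in }D
\end{equation}
is a distributional solution with $u,\,g(u)\in L^1_\loc(D)$. No sign condition is imposed on $u$ or $\mu$.

For $-\Delta u+g(u)=\mu$, existence and uniqueness with $L^1$ data are due to Brezis and Strauss \cite{BS}; Brezis \cite{Br} treated powers in $\R^N$ without conditions at infinity. Baras and Pierre \cite{BP} showed that, for $g=g_q$, the admissible measures and the removable sets are determined by the Bessel capacity $C_{2,q'}$, $q'=q/(q-1)$. Marcus \cite{Ma} carried the description of the admissible measures over to convex nonlinearities. He defines a capacity by duality in an Orlicz space, and uses the Hahn--Banach theorem to approximate a measure that does not charge its null sets by measures with potential in that space. These works depend on Kato's inequality and on the comparison principle.

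Neither tool is available for \eqref{bvp}, since the equivalent system $-\Delta u=v$, $-\Delta v+g(u)=\mu$ is not cooperative. Brezis and Browder \cite{BB} solved higher order problems with data in the dual of the energy space. Bernis \cite{Be} removed the conditions at infinity for powers below the Sobolev exponent. Kovalevskii \cite{Ko} admitted $L^1$ data for fourth order operators with a strengthened coercivity property, which $\Delta^2$ does not have. More recently, D'Ambrosio and Mitidieri \cite{DM} obtained Liouville theorems for sign-changing solutions of $\Delta^2u+g(u)=0$ in all dimensions, and Kon'kov and Shishkov \cite{KS} gave removability conditions for higher order inequalities whose nonlinear term has a fixed sign. To the best of our knowledge, it has remained open whether \eqref{bvp} is solvable for every $\mu\in L^1(\Omega)$, even for $g=g_q$, and a fortiori which measures are admissible.

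We answer both questions by combining the duality scheme of \cite{Ma} with two new estimates, Lemmas \ref{l:main} and \ref{l:stab}, which replace Kato's inequality and the comparison principle. Their starting point is classical: if $\mu=0$, then $(\Delta u)^2+2\int_0^ug$ is subharmonic (see Dunninger \cite{Du} and Tomi \cite{To}). We use the square root of this quantity, and show that its Laplacian controls $g(u)$ in $L^1$.

\section{Statement of results}
Put $H(t)=\int_0^tg$. Let $\CG$ be the class of odd functions $g\in C^1(\R)$, positive on $(0,\infty)$, such that for some $\kappa>0$
\begin{equation}\label{kappa}
2H(t)g'(t)\ge(1+\kappa)g(t)^2\qquad\forall t\in\R.
\end{equation}
Note that \eqref{kappa} forces $g'(0)=0$. There is no upper bound on the growth: $\CG$ contains every $g_q$ and also $\sinh t-t$.

Let $\CG_2$ be the class of odd functions $g\in C^1(\R)$, positive and convex on $(0,\infty)$, such that for some $1<a\le b$
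\begin{equation}\label{ab}
a\,g(t)\le tg'(t)\le b\,g(t)\qquad\forall t>0.
\end{equation}
Apart from strict convexity, this is the class considered in \cite{Ma}. It is contained in $\CG$. Indeed, the tangent to $g$ at $t>0$ vanishes at a point $t_0\ge(1-1/a)t$ and lies below $g$, so that
$$H(t)-\frac{g(t)^2}{2g'(t)}\ge H(t_0)\ge(1-1/a)^{b+1}H(t).$$

For $g\in\CG_2$ put $g^*(s)=\sup_{t\ge0}(st-g(t))$, $s\ge0$, and let $L^g$, $L^{g^*}$ be the corresponding Orlicz spaces with their Luxemburg norms. With $a'=a/(a-1)$, \eqref{ab} gives
\begin{equation}\label{growth}
\lambda^ag(t)\le g(\lambda t)\le\lambda^bg(t),\qquad g^*(\lambda t)\le\lambda^{a'}g^*(t)\qquad(\lambda\ge1,\ t\ge0).
\end{equation}
In particular the Hardy--Littlewood maximal operator is bounded on $L^g(\R^N)$, see \cite[Theorem 1.2.1]{KK}.

Let $\mathcal B_4$ be the Bessel kernel of order four. For a compact set $E\subset\R^N$ define
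$$\Cp(E)=\sup\{\nu(E):\ \nu\ge0,\ \supp\nu\subset E,\ \|\mathcal B_4*\nu\|_{L^g(\R^N)}\le1\}.$$
If $g=g_q$ this is $C_{4,q'}(E)^{1/q'}$, see \cite[Theorem 2.5.1]{AH}. We write $\mu\prec\Cp$ if $|\mu|(E)=0$ for every compact $E$ of zero capacity.

Let $\I\nu=c_N|x|^{4-N}*\nu$ denote convolution with the fundamental solution of $\Delta^2$, and let $\CE$ be the set of positive compactly supported measures $\nu$ with $\I\nu\in L^g_\loc(\R^N)$. The kernel $\mathcal B_4$ is comparable to $|x|^{4-N}$ near the origin and decays exponentially. Hence
\begin{equation}\label{null}
\Cp(E)=0\iff\nu(E)=0\quad\forall\nu\in\CE.
\end{equation}

Our main result is the following.

\begin{theorem}\label{t:1}
{\rm(i)} If $g\in\CG$, problem \eqref{bvp} has a solution for every $\mu\in L^1(\Omega)$.

{\rm(ii)} If $g\in\CG_2$ and $\mu\in\M(\Omega)$, problem \eqref{bvp} has a solution if and only if $\mu\prec\Cp$.

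In both cases the solution can be chosen so that
\begin{equation}\label{bounds}
|u|\le\G^2|\mu|,\qquad\int_\Omega|g(u)|\,dx\le C_1|\mu|(\Omega),
\end{equation}
where $C_1$ depends only on $\kappa$.
\end{theorem}

The second theorem shows that the role of the capacity is not tied to the Navier conditions. A compact set $E\subset\Omega$ is \emph{removable} if every solution of $\Delta^2u+g(u)=0$ in $\Omega\setminus E$ is the restriction of a solution in $\Omega$. If $\mu\in\M(\Omega)$ has compact support, a solution of the \emph{clamped problem} is a solution $u$ of \eqref{eq} in $\Omega$ such that $g(u)\in L^1(\Omega)$ and $(1-\zeta)u\in W^{2,2}_0(\Omega)$ whenever $\zeta\in C_c^\infty(\Omega)$ equals $1$ near $\supp\mu$.

\begin{theorem}\label{t:2}
Let $g\in\CG_2$.

{\rm(i)} A compact set $E\subset\Omega$ is removable if and only if $\Cp(E)=0$.

{\rm(ii)} Let $\mu$ be any Radon measure in any open set $D\subset\R^N$. Equation \eqref{eq} has a solution if and only if $\mu\prec\Cp$.

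{\rm(iii)} Let $\mu\in\M(\Omega)$ have compact support. The clamped problem has a solution if and only if $\mu\prec\Cp$.
\end{theorem}

The uniqueness part of the second order theory does not carry over.

\begin{theorem}\label{t:3}
Let $N$ be sufficiently large, $q=(N-1)/(N-5)$ and $g=g_q$. For every $\Omega$ there is $\mu\in L^1(\Omega)$ for which \eqref{bvp} has at least two solutions.
\end{theorem}

We do not treat arbitrary increasing $g$, nor the clamped problem for measures whose support reaches $\partial\Omega$.

\section{Proof of Theorem \ref{t:1}}
Let $\gamma_n\ge0$ be radial mollifiers supported in $B_{1/n}(0)$. Functions and measures are extended by zero. For $\nu\ge0$ we have $\G^2\nu\le\I\nu$ in $\Omega$. Moreover $\I\nu$ is superharmonic, so that $\I(\nu*\gamma_n)\le\I\nu$.

We call $u$ a \emph{regular solution with datum} $f\in L^\infty(\Omega)$ if $u$ and $\Delta u$ belong to $W^{2,p}\cap W_0^{1,p}(\Omega)$ for all $p<\infty$ and $\Delta^2u+g(u)=f$.

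\begin{lemma}\label{l:main}
Let $g\in\CG$ and $f\in L^\infty(\Omega)$. There is a regular solution with datum $f$. Every such solution satisfies
\begin{equation}\label{point}
|u|\le\G^2|f|
\end{equation}
and, for every superharmonic $\eta\in C^2(\bar\Omega)$ with $0\le\eta\le1$,
\begin{equation}\label{weighted}
\int_\Omega\eta^2|g(u)|\le C_1\int_\Omega\eta|f|,\qquad C_1=C_1(\kappa).
\end{equation}
\end{lemma}

\begin{proof}
In this proof constants depend only on $\kappa$. For a regular solution $u$ and $\ve>0$ put
$$v=-\Delta u,\quad z=\sqrt{2H(u)}\,\sign u,\quad\rho=(v^2+z^2+\ve^2)^{1/2},\quad\omega=\frac{(v,z,\ve)}\rho.$$
By \eqref{kappa} and $g'(0)=0$, we have $z\in C^1(\bar\Omega)$ and
$$z\nabla z=g(u)\nabla u,\qquad(1+\kappa)|\nabla z|^2\le g'(u)|\nabla u|^2.$$

\emph{Step 1.} Since $\Delta u=-v$ and $\Delta v=g(u)-f$, the terms $g(u)v$ cancel in $\Delta(\rho^2)$. This gives
\begin{equation}\label{rho}
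-\Delta\rho+Q=\frac{fv}\rho\le|f|,\qquad Q:=\frac{|\nabla v|^2+g'(u)|\nabla u|^2-|\nabla\rho|^2}\rho.
\end{equation}
As $|\omega|=1$, we have $|\nabla v|^2+|\nabla z|^2=|\nabla\rho|^2+\rho^2|\nabla\omega|^2$. Therefore
$$Q\ge\rho|\nabla\omega|^2+\frac\kappa{1+\kappa}\,\frac{g'(u)|\nabla u|^2}\rho.$$
Using also $(z/\rho)\nabla\rho=\nabla z-\rho\nabla\omega_2$ and $|\nabla v|\le|\nabla\rho|+\rho|\nabla\omega|$, we obtain
\begin{equation}\label{Q}
\rho|\nabla\omega|^2+\frac{g'(u)|\nabla u|^2+|\nabla z|^2}\rho+\frac{z^2(|\nabla\rho|^2+|\nabla v|^2)}{\rho^3}\le CQ.
\end{equation}
Both $\rho-\ve$ and $\nabla\rho$ vanish on $\partial\Omega$. Hence \eqref{rho} gives $\rho-\ve\le\G|f|$. Letting $\ve\to0$ we get $|v|\le\G|f|$, and \eqref{point} follows. Multiplying \eqref{rho} by $\eta$ we also get
\begin{equation}\label{diss}
\int\eta\,Q+\int(\rho-\ve)(-\Delta\eta)\le\int\eta|f|.
\end{equation}

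\emph{Step 2.} Consider the vector field
$$X=\frac{z|z|\nabla v-v|g(u)|\nabla u}{\rho^2}=|z|\,(\omega_2\nabla\omega_1-\omega_1\nabla\omega_2).$$
It belongs to $W^{1,p}(\Omega)$, vanishes on $\partial\Omega$, and satisfies $|X|\le|z||\nabla\omega|$. Using both equations again, we find
\begin{align*}
\dv X={}&\frac{v^2+z^2}{\rho^2}|g(u)|-\frac{z|z|}{\rho^2}f\\
&+\frac{|z|\,\nabla z\cdot\nabla v}{\rho^2}-\frac{v\,(\sign u)\,g'(u)|\nabla u|^2}{\rho^2}-\frac{2X\cdot\nabla\rho}\rho.
\end{align*}
By \eqref{Q}, each term in the second line is bounded in absolute value by $CQ$. Multiply by $\eta^2$, integrate, and put $y=z\rho^{-1/2}$. Since
$$2\eta|\nabla\eta||X|\le y^2|\nabla\eta|^2+\eta^2\rho|\nabla\omega|^2,$$
\eqref{diss} yields
\begin{equation}\label{almost}
\int\eta^2\,\frac{v^2+z^2}{\rho^2}|g(u)|\le C\int\eta|f|+\int y^2|\nabla\eta|^2.
\end{equation}

\emph{Step 3.} The function $y$ vanishes on $\partial\Omega$, satisfies $y^2\le2(\rho-\ve)$ and, by \eqref{Q}, $|\nabla y|^2\le CQ$. Integrating $y^2\eta(-\Delta\eta)$ by parts and using Young's inequality and \eqref{diss}, we obtain
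$$\int y^2|\nabla\eta|^2\le2\int y^2\eta(-\Delta\eta)+4\int\eta^2|\nabla y|^2\le C\int\eta|f|.$$
Insert this in \eqref{almost} and let $\ve\to0$. This proves \eqref{weighted}.

\emph{Step 4.} The map $u\mapsto\G^2(f-g(u))$ is continuous and compact on $C(\bar\Omega)$. If $u=t\,\G^2(f-g(u))$ with $0<t\le1$, then $u$ is a regular solution for the nonlinearity $tg\in\CG$ and the datum $tf$. Hence it satisfies \eqref{point}. Schaefer's fixed point theorem now gives a regular solution.
\end{proof}

The next lemma says that $g(u)$ is small wherever $u$ exceeds twice the potential of the main part of the datum.

\begin{lemma}\label{l:stab}
Let $g\in\CG$ and let $u$ be a regular solution with datum $f$. Suppose that $|f|\le f_1+f_2$, where $f_1,f_2\ge0$ are bounded and compactly supported in $\R^N$. Then
$$\int_{\{|u|>2\I f_1\}}|g(u)|\le C_2\|f_2\|_{L^1},\qquad C_2=C_2(N,\kappa).$$
\end{lemma}

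\begin{proof}
Put $A=\{x\in\Omega:|u|>2\I f_1\}$. By \eqref{point}, $|u|\le2\I f_2$ on $A$. Let $h=g(u)/u$ on $A$ and $h=0$ elsewhere. Then $h\ge0$ is bounded, and $V=\I h$ is superharmonic and of class $C^2$. Put $T=4C_1$ and $S=\{V\le T\}$.

We first recall the usual proof of the boundedness principle. Given $x\in\R^N$, let $x'$ be a nearest point of the closed set $S$. Then $|x'-y|\le2|x-y|$ for $y\in S$, so that $\I(h\chi_S)(x)\le2^{N-4}V(x')\le2^{N-4}T$. Consequently
$$\int_{A\cap S}|g(u)|=\int_Sh|u|\le2\int f_2\,\I(h\chi_S)\le2^{N-3}T\|f_2\|_{L^1}.$$

The function $\eta=V/(V+T)$ is superharmonic, $0\le\eta\le\min(1,V/T)$, and $\eta\ge1/2$ outside $S$. By \eqref{weighted},
$$\int_{A\setminus S}|g(u)|\le4C_1\|f_2\|_{L^1}+\frac{4C_1}T\int h\,\I f_1\le4C_1\|f_2\|_{L^1}+\frac12\int_A|g(u)|.$$
Add the two inequalities and absorb the last term.
\end{proof}

The following is a variant of the Hahn--Banach lemma of \cite{Ma}, which goes back to \cite{FP} and \cite{BP}.

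\begin{lemma}\label{l:HB}
Let $g\in\CG_2$ and let $\mu\prec\Cp$ be a finite positive measure with bounded support. For every $\ve>0$ there are $\nu\in\CE$ and a positive compactly supported measure $\nu'$ such that $\mu\le\nu+\nu'$ and $\|\nu'\|<\ve$.
\end{lemma}

\begin{proof}
Let $K$ be a closed ball carrying $\mu$ and $K'$ the concentric ball of twice the radius. Let $\CK$ be the set of positive measures $\nu$ on $K$ with $\int_{K'}g(\I\nu)\le1$. It is convex and bounded, and by Fatou's lemma it is weak$^*$ compact. A positive measure on $K$ belongs to $\CE$ exactly when a positive multiple of it belongs to $\CK$.

If the lemma fails, then $\|(\mu-2^n\nu)_+\|\ge\ve$ for all $\nu\in\CK$ and all $n$. This norm is the supremum of $\int\phi\,d(\mu-2^n\nu)$ over $\phi\in C(K)$, $0\le\phi\le1$. Since the expression is affine and continuous in each variable and $\CK$ is compact, the minimax theorem \cite{Si} provides $\phi_n\in C(K)$, $0\le\phi_n\le1$, with
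$$\int\phi_n\,d\mu\ge\frac\ve2+2^n\int\phi_n\,d\nu\qquad\forall\nu\in\CK.$$
Thus $\int\phi_n\,d\mu\ge\ve/2$, while $\sum_n\int\phi_n\,d\nu<\infty$ for every $\nu\in\CK$. The Borel set $A=\{\limsup\phi_n>0\}$ therefore has $\mu(A)\ge\ve/2$ and $\nu(A)=0$ for every $\nu\in\CK$. By \eqref{null}, a compact subset of $A$ of positive $\mu$-measure contradicts $\mu\prec\Cp$.
\end{proof}

Next we construct test functions that are decomposed by scales, in the spirit of the Hedberg--Wolff theory (see \cite[Chapter 4]{AH}). We say that a finite sum $\psi=\sum_{k=0}^n\psi_k$ of smooth nonnegative functions on $\R^N$ is \emph{graded}, with constant $L$, if
$$|D^i\psi_k|\le L\,2^{ik}\psi_k,\qquad1\le i\le4.$$
We then put $w_i=\sum_k2^{ik}\psi_k$, so that $\psi=w_0\le w_1\le\dots\le w_4$. By H\"older's inequality $w_l\le w_0^{1-l/i}w_i^{l/i}$ for $l\le i$. Hence $w_{l_1}\cdots w_{l_r}\le w_{l_1+\dots+l_r}$ on $\{\psi\le1\}$. If $T$ is smooth and constant on $[1,\infty)$, the chain rule gives
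\begin{equation}\label{chain}
|D^i(T\circ\psi)|\le C(N,L)\max_{1\le l\le4}\|T^{(l)}\|_\infty\;w_i,\qquad1\le i\le4.
\end{equation}

\begin{lemma}\label{l:graded}
Let $g\in\CG_2$ and let $E$ be compact with $\Cp(E)=0$. There are graded functions $\psi^{(j)}$, with constant $L=L(N)$, such that $\psi^{(j)}>1$ on $E$ and $\|w_4^{(j)}\|_{L^{g^*}(\R^N)}\to0$.
\end{lemma}

\begin{proof}
Put $\varphi(x)=(1+|x|^2)^{-N}$ and $\varphi_k(x)=2^{kN}\varphi(2^kx)$. Consider all functions
$$\psi=\sum_{k=0}^n2^{-4k}\varphi_k*h_k,\qquad\Big\|\sum_kh_k\Big\|_{L^{g^*}}\le1,$$
where $n$ is arbitrary and the $h_k\ge0$ are bounded with compact support. They form a convex set $\mathcal C$ of graded functions, because $|D^i\varphi|\le L\varphi$. For $F\ge0$, with maximal function $MF$,
$$\int w_4F=\sum_k\int h_k\,(\varphi_k*F)\le C\int\Big(\sum_kh_k\Big)MF\le C\|F\|_{L^g}.$$
Thus $\|w_4\|_{L^{g^*}}\le C$ on $\mathcal C$. It suffices to show that $\min_E\psi$ is unbounded on $\mathcal C$.

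Suppose that $\min_E\psi\le m$ on $\mathcal C$. Separating $\mathcal C|_E$ from the open convex set $\{\phi\in C(E):\phi>m\}$, we obtain a probability measure $\nu$ on $E$ with $\int\psi\,d\nu\le m$ for all $\psi\in\mathcal C$. Take $h_k=h\chi_{A_k}$, where $A_k$ is the set on which $\max_{l\le n}2^{-4l}\varphi_l*\nu$ is first attained at $l=k$. Varying $h$ and $n$, we see that
$$S:=\sup_{k\ge0}2^{-4k}\varphi_k*\nu\in L^g(\R^N).$$
Moreover $M_4\nu(x):=\sup_{r>0}r^{4-N}\nu(B_r(x))\le CS(x)+1$.

We now use the inequality of Muckenhoupt and Wheeden \cite{MW}, \cite[(3.6.1)]{AH}: there are $\tau>1$ and $C$ such that, for $\lambda>0$ and $0<\delta\le1$,
$$|\{\I\nu>\tau\lambda\}|\le C\delta^{N/(N-4)}|\{\I\nu>\lambda\}|+|\{M_4\nu>\delta\lambda\}|.$$
The numbers $m_i=g(\tau^i)\,|\{\I\nu>\tau^i\}|$ are finite. Fix $\delta$ with $C\tau^b\delta^{N/(N-4)}\le1/2$. By \eqref{growth}, for large $i$,
$$m_{i+1}\le\tfrac12m_i+\tau^bg(\tau^i)\,|\{2CS>\delta\tau^i\}|.$$
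The last terms are summable, since $S\in L^g$ and $g(\tau^i)$ grows geometrically. Hence $\sum m_i<\infty$, so that $\nu\in\CE$. This contradicts \eqref{null}.
\end{proof}

\begin{lemma}\label{l:nec}
Let $g\in\CG_2$, let $u,\,g(u)\in L^1_\loc(D)$, and put $\Lambda=\Delta^2u+g(u)$.

{\rm(i)} If $\Lambda$ is a Radon measure, then $\Lambda\prec\Cp$.

{\rm(ii)} If $\Lambda$ is supported in a compact subset of $D$ of zero capacity, then $\Lambda=0$.
\end{lemma}

\begin{proof}
The argument is that of \cite{BP}. Let $E\subset D$ be compact with $\Cp(E)=0$. Put $\xi_j=T\circ\psi^{(j)}$, where $0\le T\le1$ is smooth, $T=0$ on $(-\infty,1/2]$ and $T=1$ on $[1,\infty)$. Then $\xi_j=1$ near $E$, and $\xi_j\le2w_4^{(j)}\to0$ in measure. If $\zeta\in C_c^\infty(D)$, \eqref{chain} gives $|\Delta^2(\zeta\xi_j)|\le C_\zeta w_4^{(j)}$. Since $u\in L^g_\loc(D)$,
$$\langle\Lambda,\zeta\xi_j\rangle=\int u\,\Delta^2(\zeta\xi_j)+\int g(u)\zeta\xi_j\to0.$$
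This proves (ii). For (i), take $0\le\zeta\le1$ equal to $1$ on $E$ and supported in an open set $O\Subset D$. We get $|\Lambda(E)|\le|\Lambda|(O\setminus E)$, and shrinking $O$ gives $\Lambda(E)=0$. The same holds for all compact subsets of $E$, so $|\Lambda|(E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
Necessity in (ii) is contained in Lemma \ref{l:nec}. We prove existence in both cases at once. For each $\ve>0$ there are positive compactly supported measures $\nu,\nu'$ with
$$|\mu|\le\nu+\nu',\qquad g(2\I\nu)\in L^1(\Omega),\qquad\|\nu'\|<\ve.$$
In case (i) take $\nu=\min(|\mu|,k)$ with $k$ large. In case (ii) use Lemma \ref{l:HB} and \eqref{growth}.

Let $u_n$ be a regular solution with datum $f_n=(\mu*\gamma_n)|_\Omega$. By \eqref{weighted} with $\eta=1$, $\|g(u_n)\|_{L^1}\le C_1|\mu|(\Omega)$. Since $\G^2$ is compact on $L^1(\Omega)$, a subsequence converges to some $u$ in $L^1(\Omega)$ and a.e.

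Apply Lemma \ref{l:stab}, with $\nu*\gamma_n$ and $\nu'*\gamma_n$ as the two majorants. As $\I(\nu*\gamma_n)\le\I\nu$, we obtain for every measurable $A\subset\Omega$
$$\int_A|g(u_n)|\le\int_Ag(2\I\nu)+C_2\ve.$$
Thus $\{g(u_n)\}$ is equi-integrable, and $g(u_n)\to g(u)$ in $L^1(\Omega)$.

For $\xi\in L^\infty(\Omega)$ the function $\G^2\xi$, extended by zero, is uniformly continuous. Hence $\G^2f_n\to\G^2\mu$ and $\G^2((|\mu|*\gamma_n)|_\Omega)\to\G^2|\mu|$ weakly in $L^1(\Omega)$. It follows that $u$ solves \eqref{bvp} and, by \eqref{point}, satisfies \eqref{bounds}.
\end{proof}

\section{Proof of Theorem \ref{t:2}}
In this section $g\in\CG_2$. We shall use a standard linear fact: $L^1_\loc$ bounds for $u$ and $\Delta^2u$ imply $W^{3,p}_\loc$ bounds for $u$, if $1\le p<N/(N-1)$. Note also that $|t|\le1+C|g(t)|$.

\begin{lemma}\label{l:reg}
Let $u$ solve \eqref{eq} with $\mu=f\in L^\infty_\loc(D)$. Then $u\in W^{4,p}_\loc(D)$ for all $p<\infty$. If $B_{2r}\Subset D$, the norm of $u$ in $W^{4,p}(B_r)$ is bounded in terms of $\|g(u)\|_{L^1(B_{2r})}$, $\|f\|_{L^\infty(B_{2r})}$ and $N,g,p,r$.
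\end{lemma}

\begin{proof}
Put $u_n=u*\gamma_n$. By Jensen's inequality $|g(u_n)|\le|g(u)|*\gamma_n$, so $g(u_n)\to g(u)$ in $L^1_\loc$. Therefore $f_n:=\Delta^2u_n+g(u_n)\to f$ in $L^1_\loc$. By the pointwise inequality \eqref{rho}, the function
$$\rho_n=\big((\Delta u_n)^2+2H(u_n)+1\big)^{1/2}\le|\Delta u_n|+|u_n|+|g(u_n)|+1$$
satisfies $-\Delta\rho_n\le|f_n|$. The majorant converges in $L^1_\loc$. Hence $\rho=((\Delta u)^2+2H(u)+1)^{1/2}$ satisfies $-\Delta\rho\le|f|$ in the sense of distributions, and its local $L^1$ norms are bounded in terms of the quantities listed. The mean value inequality bounds $\rho$, hence $u$, locally. Linear $L^p$ estimates finish the proof.
\end{proof}

We now localize \eqref{weighted}, using Widman's hole-filling device and the following iteration lemma \cite[Chapter V, Lemma 3.1]{Gi}. If $Y\ge0$ is bounded on $[s_0,t_0]$, $0\le\theta<1$, and
$$Y(s)\le\theta Y(t)+A(t-s)^{-\beta}+B\qquad(s_0\le s<t\le t_0),$$
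then $Y(s_0)\le C(\theta,\beta)\big(A(t_0-s_0)^{-\beta}+B\big)$.

\begin{lemma}\label{l:local}
Let $u$ solve \eqref{eq} with $\mu=f\in L^\infty_\loc(D)$. Let $\psi$ be graded with constant $L$, and suppose that $\{\psi\le1\}$ is a compact subset of $D$. Then
$$\int_{\{\psi<1/2\}}|g(u)|\le C(N,g,L)\int_{\{\psi<1\}}\big(|f|+g^*(w_4)\big).$$
\end{lemma}

\begin{proof}
\emph{Step 1.} For $U\in W^{4,1}(\R^N)$ with compact support, $0\le j\le3$ and $0<\delta\le1$, we claim that
\begin{equation}\label{interp}
\int|D^jU|\,w_{4-j}\le C\delta\int|\Delta^2U|\,\psi+C\delta^{-3}\int|U|\,w_4.
\end{equation}
Cutting off the fundamental solution at scale $r$, we write $U=K_r*\Delta^2U+K'_r*U$. Both kernels are supported in $B_r(0)$, and $\|D^jK_r\|_{L^1}\le Cr^{4-j}$, $\|D^jK_r'\|_{L^1}\le Cr^{-j}$. Take $r=\delta2^{-k}$. Since $\psi_k(x)\le C\psi_k(y)$ when $|x-y|\le2^{-k}$,
$$\int|D^jU|\psi_k\le Cr^{4-j}\int|\Delta^2U|\psi_k+Cr^{-j}\int|U|\psi_k.$$
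Multiplying by $2^{(4-j)k}$ and summing over $k$ gives \eqref{interp}.

\emph{Step 2.} Put $F=\int_{\{\psi<1\}}|f|$ and, for $1/2\le s\le1$,
\begin{gather*}
Z(s)=\int_{\{\psi<s\}}|g(u)|,\qquad J(s)=\int_{\{\psi<s\}}|u|\,w_4,\\
Y(s)=\sum_{j=0}^3\int_{\{\psi<s\}}|D^ju|\,w_{4-j}.
\end{gather*}
These are nondecreasing, and bounded by Lemma \ref{l:reg}. Let $1/2\le s<t\le1$ and $d=t-s$. Choose a smooth $T$ with $0\le T\le1$, $T=1$ on $(-\infty,s]$, $T=0$ on $[t,\infty)$ and $|T^{(l)}|\le Cd^{-l}$. Put $\phi=T\circ\psi$ and $U=\phi u$. By \eqref{chain},
$$\Delta^2U=\phi\,(f-g(u))+R,\qquad\|R\|_{L^1}\le Cd^{-4}Y(t).$$
The function $U$ is a regular solution, in a large ball, with datum $\phi f+R+g(\phi u)-\phi g(u)$. The difference $g(\phi u)-\phi g(u)$ is bounded by $|g(u)|$ and vanishes outside $\{s\le\psi<t\}$. So \eqref{weighted} with $\eta=1$ gives
$$Z(s)\le C_1\big(F+Cd^{-4}Y(t)+Z(t)-Z(s)\big).$$
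Hence, with $\theta=C_1/(1+C_1)<1$,
\begin{equation}\label{Z}
Z(s)\le\theta Z(t)+F+Cd^{-4}Y(t).
\end{equation}

\emph{Step 3.} Apply \eqref{interp} to $U$ with $\delta=\ve d^4$. Since $\psi\le1$ on $\supp U$, for small $\ve$ we get
$$Y(s)\le\tfrac12Y(t)+C\ve d^4(F+Z(t))+C\ve^{-3}d^{-12}J(t).$$
This holds on every subinterval of $[s,t]$, so the iteration lemma yields
\begin{equation}\label{Y}
Y(s)\le C\ve d^4(F+Z(t))+C\ve^{-3}d^{-12}J(t),
\end{equation}
with $C$ independent of $\ve$. Use \eqref{Z} on the left half of $[s,t]$ and \eqref{Y} on the right half:
$$Z(s)\le(\theta+C\ve)Z(t)+CF+C\ve^{-3}d^{-16}J(t).$$
By Young's inequality and \eqref{growth}, the last term is at most
$$\ve Z(t)+C_\ve d^{-16a'}\int_{\{\psi<1\}}g^*(w_4).$$
Fix $\ve$ with $\theta+(C+1)\ve<1$ and apply the iteration lemma to $Z$.
\end{proof}

Given a ball $B_r(x_0)$, put
\begin{equation}\label{star}
\psi^*(x)=\tfrac18+r^{-2}|x-x_0|^2.
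\end{equation}
This function is graded, with the single term $k=0$. The set $\{\psi^*\le1\}$ is compact in $B_r(x_0)$, and $\psi^*<3/8$ in $B_{r/2}(x_0)$.

\begin{lemma}\label{l:comp}
Let $\mu\prec\Cp$ be a Radon measure in $D$. Suppose that in each open set $D'\Subset D$, for large $n$, $u_n$ solves $\Delta^2u_n+g(u_n)=\mu*\gamma_n$. Then, along a subsequence, $u_n\to u$ and $g(u_n)\to g(u)$ in $L^1_\loc(D)$, and $u$ solves \eqref{eq}.
\end{lemma}

\begin{proof}
Lemma \ref{l:local} with $\psi=\psi^*$ shows that $\{g(u_n)\}$ is bounded in $L^1_\loc$. Hence $\{u_n\}$ is bounded in $W^{3,p}_\loc$ for some $p>1$. Passing to a subsequence, $u_n\to u$ in $L^1_\loc$ and a.e., and $|g(u_n)|\,dx$ converges weakly$^*$ to a Radon measure $\lambda$. It suffices to prove that $\{g(u_n)\}$ is equi-integrable on every ball $B\Subset D$ with $\lambda(\partial B)=0$.

Given $\ve>0$, choose a larger concentric ball $B'\Subset D$ with $\lambda(\overline{B'}\setminus B)<\ve$. Take $\zeta\in C_c^\infty(B')$ with $0\le\zeta\le1$ and $\zeta=1$ on $B$. Apply Lemma \ref{l:HB} to the restriction of $|\mu|$ to a compact neighborhood of $\overline{B'}$ in $D$, obtaining $\nu$ and $\nu'$. For large $n$, $\zeta u_n$ is a regular solution in $B'$ whose datum is bounded in absolute value by
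$$\nu*\gamma_n+\nu'*\gamma_n+|g(u_n)|\chi_{B'\setminus B}+|R_n|,$$
where $R_n=\Delta^2(\zeta u_n)-\zeta\Delta^2u_n$. The $R_n$ are bounded in $L^p$, so there is $k$ with $\|(|R_n|-k)_+\|_{L^1}<\ve$ for all large $n$. Lemma \ref{l:stab} with $f_1=\nu*\gamma_n+k\chi_{B'}$ gives, for large $n$ and measurable $A\subset B$,
$$\int_A|g(u_n)|\le\int_Ag\big(2\I\nu+2k\,\I\chi_{B'}\big)+3C_2\ve.$$
The integrand on the right is integrable on $B$, and equi-integrability follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
(i) Let $\Cp(E)=0$. Then $|E|=0$ by \eqref{null}. Let $u$ solve the homogeneous equation in $\Omega\setminus E$, and let $x_0\in E$, $B_r(x_0)\subset\Omega$. With $\psi^{(j)}$ from Lemma \ref{l:graded} and $\psi^*$ from \eqref{star}, the functions $\psi=\psi^*+\psi^{(j)}$ are graded with a constant independent of $j$. The set $\{\psi\le1\}$ is compact in $B_r(x_0)\setminus E$. Lemma \ref{l:local} gives
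$$\int_{B_{r/2}(x_0)\cap\{\psi^{(j)}<1/8\}}|g(u)|\le C,$$
with $C$ independent of $j$. Since $\psi^{(j)}\to0$ in measure, Fatou's lemma shows that $g(u)\in L^1_\loc(\Omega)$. By Lemma \ref{l:nec}(ii), $u$ is a solution in $\Omega$.

Conversely, let $\Cp(E)>0$, and take $0\ne\nu\in\CE$ supported in $E$. By \eqref{null}, $\nu\prec\Cp$. For $0<\delta<1$, Theorem \ref{t:1} gives a solution $u_\delta$ of \eqref{bvp} with $\mu=\delta\nu$ and $|u_\delta|\le\delta\,\I\nu$. Then $\|g(u_\delta)\|_{L^1}=O(\delta^a)$, so $u_\delta/\delta\to\G^2\nu>0$ in $L^1(\Omega)$. Fix $\delta$ such that $u_\delta\not\equiv0$ in $\Omega\setminus E$.

Suppose that $\tilde u$ solves the homogeneous equation in $\Omega$ and equals $u_\delta$ outside $E$. Since $\tilde u-u_\delta$ has compact support, it equals $\G^2\Delta^2(\tilde u-u_\delta)$, and therefore $\tilde u=-\G^2g(\tilde u)$. Moreover $\tilde u$ is bounded, by Lemma \ref{l:reg} and because $\I\nu$ is bounded near $\partial\Omega$. Thus $\tilde u$ is a regular solution with datum $0$, and $\tilde u=0$ by \eqref{point}. This is a contradiction.

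(ii) Necessity, here and in (iii), is Lemma \ref{l:nec}(i). For sufficiency, let $K_n$ be compact sets whose interiors increase to $D$. Let $u_n$ be a regular solution in the ball $B_n(0)$ with datum $(\chi_{K_n}\mu)*\gamma_n$, and apply Lemma \ref{l:comp}.

(iii) Let $u_n$ minimize
$$\int_\Omega\Big(\tfrac12|\Delta w|^2+H(w)-(\mu*\gamma_n)w\Big)$$
over $w\in W^{2,2}_0(\Omega)$. By \eqref{ab}, $g(u_n)\in L^1(\Omega)$ and $u_n$ solves the equation with datum $\mu*\gamma_n$. By Lemma \ref{l:comp}, a subsequence converges to a solution $u$ of \eqref{eq} in $\Omega$.

Let $\zeta\in C_c^\infty(\Omega)$ equal $1$ in an open set $O\supset\supp\mu$, and put $S=\supp\zeta\setminus O$. By Lemma \ref{l:reg}, for large $n$ the $u_n$ are bounded in $C^2$ near $S$. Comparing $u_n$ with the competitor $\zeta u_n$, we get
$$\int_{\Omega\setminus O}\Big(\tfrac12|\Delta u_n|^2+H(u_n)\Big)\le\int_S\Big(\tfrac12|\Delta(\zeta u_n)|^2+H(\zeta u_n)\Big)\le C.$$
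Hence $(1-\zeta)u_n$ is bounded in $W^{2,2}_0(\Omega)$, and $(1-\zeta)u\in W_0^{2,2}(\Omega)$. By Fatou's lemma $H(u)\in L^1(\Omega\setminus O)$, so that $g(u)\in L^1(\Omega)$.
\end{proof}

\section{Proof of Theorem \ref{t:3}}
We find two singular functions with the same right-hand side, and then correct the boundary values of one of them by a function of finite energy. The second step is familiar from Serrin's pathological solutions \cite{Se}.

Assume that $0\in\Omega$ and put $r=|x|$, $s=\log r$. For a smooth periodic function $A$, we have $r^{5-N}A(s)\in W^{4,1}_\loc(\R^N)$ and
$$\Delta^2\big(r^{5-N}A(s)\big)=r^{1-N}P(d/ds)A,$$
where
$$P(\lambda)=(N-5-\lambda)(N-3-\lambda)(1+\lambda)(3+\lambda).$$
By the choice of $q$, we also have $g(r^{5-N}A)=r^{1-N}g(A)$.

\emph{Step 1.} Put $\theta=\sqrt N\,s$ and $p_k=-N^{-3}P(ik\sqrt N)$. Then $p_k\to k^2$ as $N\to\infty$. Define
$$A=\sin\theta+c\,(\cos\theta-\cos3\theta),\qquad c=\frac{\operatorname{Im}p_1}{\operatorname{Re}(p_3-p_1)},$$
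so that $c\to0$ as $N\to\infty$. Then
$$B:=-N^{-3}P(d/ds)A=\operatorname{Im}(p_1e^{i\theta})+c\operatorname{Re}(p_1e^{i\theta}-p_3e^{3i\theta}).$$
Both $A$ and $B$ are trigonometric polynomials in $\theta$ of degree at most three. Both vanish at $\theta=0$ and $\theta=\pi$, and their coefficients tend to those of $\sin\theta$. Hence $A/\sin\theta$ and $B/\sin\theta$ are trigonometric polynomials tending uniformly to $1$. Fix $N\ge10$ so large that both are positive. Then $V=N^3B/A$ is smooth, positive and periodic, and
$$P(d/ds)A+VA=0.$$

\emph{Step 2.} The equation
$$q\int_0^1(W+t\ve A)^{q-1}\,dt=V$$
has the solution $W=(V/q)^{1/(q-1)}$ when $\ve=0$. By the implicit function theorem it has, for some small $\ve>0$, a smooth periodic solution $W>\ve|A|$. Thus $g(W+\ve A)-g(W)=\ve VA$. Consequently the functions
$$U_1=r^{5-N}W(s),\qquad U_2=r^{5-N}(W+\ve A)(s)$$
satisfy $\Delta^2U_1+g(U_1)=\Delta^2U_2+g(U_2)\in L^1_\loc(\R^N)$.

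\emph{Step 3.} Take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $0$. Put
$$u_1=\zeta U_1,\qquad\mu=\Delta^2u_1+g(u_1)\in L^1(\Omega).$$
Then $u_1$ solves \eqref{bvp}. Put $U=\zeta U_2$. The function $h=\mu-\Delta^2U-g(U)$ vanishes near $0$ and is bounded. On $W^{2,2}\cap W_0^{1,2}(\Omega)$ consider
$$\mathcal J(w)=\int_\Omega\Big(\tfrac12|\Delta w|^2+\big[H(U+w)-H(U)-g(U)w\big]-hw\Big).$$
The bracket is nonnegative and convex in $w$. Since $|U|^{q-1}\le Cr^{-4}$,
$$|g(U+w)-g(U)|\le C\big(r^{-4}|w|+|w|^q\big).$$
By Rellich's inequality and the Sobolev embedding (note that $q+1<2N/(N-4)$), $\mathcal J$ is finite and differentiable. It is also convex and coercive, so it has a minimizer $w$.

Testing the Euler--Lagrange equation with $\G^2\xi$, $\xi\in L^\infty(\Omega)$, gives
$$w=\G^2\big(h-g(U+w)+g(U)\big).$$
Hence $u_2=U+w$ also solves \eqref{bvp}. Finally, $w\in L^2(\Omega)$, whereas $U-u_1=\ve\zeta r^{5-N}A(s)\notin L^2(\Omega)$ because $N\ge10$. Therefore $u_2\ne u_1$. \qed

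\end{document}
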